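# A sharp criterion for the integrability of Hamilton–De Donder–Weyl multivector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Echeverría-Enríquez, Muñoz-Lecanda and Román-Roy proved that every first-order Hamiltonian field theory has Hamilton–De Donder–Weyl multivector fields. They left open when an integrable one exists. We give an algebraic condition on the momentum Hessian at a point that is necessary and sufficient for every smooth Hamiltonian with that Hessian to have an integrable field near the point. No regularity, ellipticity or hyperbolicity is assumed. When the condition holds, every solution is locally a leaf of such a field. When it fails, a flat perturbation of the quadratic Hamiltonian has no solution at all. We also give the analytic criterion, which is strictly weaker, and parametrize the analytic integrable fields.

## 1. Introduction

### 1.1. The problem

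Use natural coordinates $x\in\mathbb R^m$ and
$$z=(y,p)=(y,p^1,\dots,p^m)\in\mathbb R^N\times(\mathbb R^N)^m=\mathbb R^d,\qquad d=N(m+1),$$
on the multimomentum bundle. The point of interest is translated to the origin. Repeated indices are summed, with $1\le\mu,\nu\le m$ and $1\le i\le m-1$. We write $x=(x',x^m)$, and $\mathrm i$ is the imaginary unit.

The critical sections of a Hamiltonian $H(x,z)$ are the solutions of the Hamilton–De Donder–Weyl (HDW) equations
$$\mathcal Dz=\nabla_zH(x,z),\qquad \mathcal Dz:=(-\partial_\mu p^\mu,\ \partial_1y,\dots,\partial_my).\tag{1}$$
The operator $\mathcal D$ is formally self-adjoint. A normalized *HDW field* is a multivector field
$$\bigwedge_{\mu=1}^m\bigl(\partial_{x^\mu}+F_\mu\cdot\partial_y+G^\nu_\mu\cdot\partial_{p^\nu}\bigr),\qquad F_\mu=H_{p^\mu},\quad G^\mu_\mu=-H_y .$$
It is *integrable* if its distribution is involutive, that is, if the associated connection is flat.

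Call a smooth germ $z(x;c)$ at $(0,0)\in\mathbb R^m\times\mathbb R^d$ a *complete family* if it solves (1) for each $c$ and $z(0;c)=c$. Germs of integrable HDW fields at the origin correspond bijectively to complete families. One direction is Frobenius' theorem. For the other, push $\partial_1\wedge\dots\wedge\partial_m$ forward by the local diffeomorphism $(x,c)\mapsto(x,z(x;c))$.

### 1.2. Previous results

Theorem 3 of [1] states that HDW fields exist and depend locally on $N(m^2-1)$ arbitrary functions. These fields need not be integrable. Theorem 2 of [1] describes critical sections as integral sections of integrable HDW fields, but its proof does not construct such a field through a given section. The authors write that, as far as they know, "there is no way of assuring the existence of an integrable solution". They suggest the Cauchy–Kovalevskaya theorem where it applies, and otherwise an algorithm that restricts to submanifolds. Later work develops that algorithm [2], and it is still the recourse in the recent multicontact paper [3]. Bruno [4] obtains solutions for analytic Hamiltonians by a Hamilton–Jacobi method, under a regularity condition on the initial hypersurface.

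Apart from classical elliptic and hyperbolic theory, the closest results on PDE are these.

* Goodman and Yang [5] and Dencker [6] prove smooth local solvability for nonlinear equations of real principal type. The result of [6] allows prescribed derivatives and parameters. It essentially covers existence when $N=1$ and $H_{pp}$ is invertible.
* Dencker [7] proves that *linear* quasi-symmetrizable systems are locally solvable in distributions, for right-hand sides in a subspace of finite codimension. This is a sufficient condition, and it allows characteristics of variable multiplicity.
* Particular non-solvable equations are known, among them a symmetric system in [7] and the second-order examples of Colombini–Spagnolo [8] and Khuri [9].

### 1.3. Results

Let $h$ be any real symmetric $Nm\times Nm$ matrix. We say that $H$ *has Hessian $h$* if $H_{pp}(0,0)=h$. For $\xi\in\mathbb R^m\setminus0$, put $\xi\otimes y=(\xi_1y,\dots,\xi_my)$ and
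$$K_\xi=\{(y,p):\ \xi_\mu p^\mu=0,\quad hp=\xi\otimes y\}.$$
Consider two conditions on $h$.

**(A)** $K_\xi=0$ for some $\xi\ne0$.

**(F)** For each $\xi\neq0$ there is $\omega\in\mathbb R^m$ such that the flux $\omega_\mu\,p^\mu\cdot y$ is positive on $K_\xi\setminus0$.

**Theorem 1.** *The following are equivalent.*

(a) *$h$ satisfies* (F).

(b) *Every smooth $H$ with Hessian $h$ has a smooth integrable HDW field near the origin.*

(c) *For every such $H$, every smooth solution of* (1) *with $z(0)=0$ is, near $x=0$, a leaf of a smooth integrable HDW field.*

(d) *For every such $H$, equation* (1) *has a $C^1$ solution near $x=0$.*

*If* (F) *fails, the counterexamples to* (b)–(d) *can be taken to be polynomials of degree at most two in $z$, with the coefficients of $H-\frac12p\cdot hp$ uniformly as small as desired and flat at $x=0$. In particular, they can be taken hyperregular when $h$ is invertible.*

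**Theorem 2.** *Every real-analytic $H$ with Hessian $h$ has an analytic integrable HDW field near the origin if and only if $h$ satisfies* (A). *If* (A) *fails, some polynomial $H$ with Hessian $h$ has no solution on any open set.*

We shall see that (F) implies (A). Under (A), rotate coordinates so that $K_{dx^m}=0$, and write $c=(c_y,c_p)$. The *Cauchy data* of a complete family are $\eta(x';c)=y(x',0;c)$ and $\zeta(x';c)=p^m(x',0;c)$. They satisfy
$$\eta(0;c)=c_y,\qquad \zeta(0;c)=c_p^m,\qquad \partial_i\eta(0;c)=H_{p^i}(0,c).\tag{2}$$

**Theorem 3.** *Suppose $K_{dx^m}=0$.*

(a) *If $H$ is analytic, germs of analytic integrable HDW fields correspond bijectively to analytic germs $(\eta,\zeta)$ satisfying* (2). *They are thus parametrized by $2N$ functions of $m-1+N(m+1)$ variables.*

(b) *Let $H$ be smooth and assume* (F). *Given $k\geq1$ and smooth $(\eta,\zeta)$ satisfying* (2), *there is a complete family whose Cauchy data agree with $(\eta,\zeta)$ to order $k$ at $x'=0$, for all small $c$.*

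Call $H$ *regular* if $H_{pp}$ is invertible.

**Corollary 4.** *All regular smooth Hamiltonians have local integrable HDW fields exactly when $m=1$ or $N=1$. All regular analytic Hamiltonians have them exactly when $m=1$, or $N=1$, or $N=2$ and $m$ is odd.*

**What is new.** The main result is Theorem 1. Theorems 2 and 3(a) use classical arguments. Condition (F) is a form of Dencker's quasi-symmetry, and the exponential weight in Section 3 follows his method. Beyond [5–7], we prove nonlinear $C^\infty$ solvability with parameters under (F), with arbitrary multiplicities and possibly singular $h$. We also prove that (F) is *necessary*, for every $h$ and in all dimensions. In particular, Theorem 1(c) identifies the Hessians for which the description of critical sections in [1, Theorem 2] is always valid locally.

**Examples.** Suppose $h$ is invertible, and let $\sigma(\xi)y=\xi_\mu(h^{-1}(\xi\otimes y))^\mu$ be the Euler–Lagrange symbol. Then $K_\xi\cong\ker\sigma(\xi)$. Condition (A) says that $\det\sigma\not\equiv0$. Condition (F) says that for each $\xi\ne0$ some $\omega\cdot\partial_\xi\sigma(\xi)$ is positive definite on $\ker\sigma(\xi)$. Hence (F) holds for elliptic theories, for regular scalar theories of any signature, and for elastodynamics with a strongly elliptic stored energy.

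For a sigma model, $h$ is the tensor product of a base metric and an inverse target metric. Then (A) always holds, while (F) holds exactly when one of the two metrics is definite.

A singular example with $m=N=2$ is $p\cdot hp=(p^1_1+p^2_2)^2+(p^1_2-p^2_1)^2$. Here every $K_\xi$ is zero, so (F) holds.

**Scope.** The results are local and classify Hessians. An individual Hamiltonian whose Hessian violates (F) may still have an integrable field.

### 1.4. Standard tools

We use the Cauchy–Kovalevskaya theorem and the classical pseudodifferential calculus, including Gårding's inequality for positive definite matrix symbols. We use Seeley's linear extension operator, which is bounded in every $C^k$ norm [10].

We also use the following facts from Hamilton [11]. Spaces of smooth functions on compact manifolds, with or without boundary, are tame, and nonlinear differential operators are smooth tame maps.

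* **(H1)** [11, II.3.1.1] If a smooth tame family of linear maps is invertible, and the family of inverses is continuous and tame, then the family of inverses is smooth tame.
* **(H2)** [11, III.1.1.3] Let $\mathcal P$ be a smooth tame map from an open subset of a tame space to a tame space. If $D\mathcal P$ has a smooth tame family of right inverses, then for each $u$ the map $\mathcal P$ has a smooth local right inverse taking $\mathcal P(u)$ to $u$.

Throughout, $S_0=\operatorname{diag}(0,h)$. For a real symmetric $d\times d$ matrix function $e(x)$, put
$$L_e=\mathcal D-S_0-e .$$
Thus $L_0=M(\partial)$, where $M(\xi)(y,p)=(-\xi_\mu p^\mu,\ \xi\otimes y-hp)$ has kernel $K_\xi$.

Let $\Pi=\{p:p^m=0\}$. The map $(y,p)\mapsto p$ identifies $K_{dx^m}$ with the kernel of the bilinear form $h|_\Pi$.

## 2. The analytic case

*Proof of Theorem 3(a).* The form $h|_\Pi$ is nondegenerate. Near the origin, the equations $u_i=H_{p^i}(x,z)$ are therefore equivalent to
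$$p^i=\Phi^i(x,y,p^m,u),\tag{3}$$
where $\Phi$ is as regular as $H$. Substitute (3) into $H_y$ and $H_{p^m}$, and consider
$$\partial_my=H_{p^m},\qquad \partial_mu_i=\partial_i[H_{p^m}],\qquad \partial_mp^m=-H_y-\partial_i[\Phi^i].$$
The brackets indicate total derivatives. This is a first-order system in Cauchy–Kovalevskaya form, with $c$ as additional independent variables.

It has a unique analytic solution with $(y,u_i,p^m)=(\eta,\partial_i\eta,\zeta)$ on $x^m=0$. Since $\partial_m(u_i-\partial_iy)=0$, we have $u_i=\partial_iy$, so (1) holds. By (2) and (3), $z(0;c)=c$. Conversely, every analytic complete family solves this Cauchy problem with its own Cauchy data. ∎

*Proof of Theorem 2.* Sufficiency follows from Theorem 3(a).

If (A) fails, then $\det M\equiv0$. So there is a nonzero polynomial row vector $r$ with $rM=0$. Choose a polynomial vector $F$ with $r(\partial)F=1$. For instance, if $\xi^\alpha$ is a monomial of least degree in a nonzero entry of $r$, put a suitable multiple of $x^\alpha$ in that entry of $F$, and zero elsewhere.

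For $H=\frac12p\cdot hp+F(x)\cdot z$, equation (1) reads $L_0z=F$. Applying $r(\partial)$ gives $0=1$. ∎

## 3. A tame right inverse

Let $\mathbb B$ be the closed unit ball in $\mathbb R^m$. We write $\|\cdot\|_s$ for Sobolev norms and $|\cdot|_k$ for $C^k$ norms.

**Proposition 5.** *Assume* (F). *Then* (A) *holds. Moreover, for $e$ in a neighbourhood of $0$ in $C^\infty(\mathbb B,\operatorname{Sym}_d)$, the operators $L_e$ on $C^\infty(\mathbb B,\mathbb R^d)$ have a smooth tame family of right inverses $R(e)$.*

*Proof.* We first work on $\mathbb T=\mathbb R^m/(2\pi\mathbb Z)^m$, adding an absorbing term outside $\mathbb B$. Choose a smooth real function $\chi$ that vanishes on $\mathbb B$ and equals $1$ outside $\{|x|<2\}$. Set
$$\Lambda=(1-\Delta)^{1/2},\qquad \Theta(y,p)=(\Lambda^{-1}y,p),\qquad W=\Theta^{-1}\chi\Theta .$$
For $e\in C^\infty(\mathbb T,\operatorname{Sym}_d)$ and $0\le\nu\le1$, define
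$$A=A_{e,\nu}=\Theta L_e\Theta-\mathrm i(W^*W+\nu).$$
This operator has order zero, and
$$\operatorname{Im}(Au,u)=-\|Wu\|_0^2-\nu\|u\|_0^2.\tag{4}$$
Its principal symbol is $\mathsf a=a_e-\mathrm i(\chi^2+\nu)$. Here $a_e$ is the Hermitian matrix
$$a_e(x,\xi)(y,p)=\bigl(-\mathrm i\hat\xi_\mu p^\mu,\ \ \mathrm i\hat\xi\otimes y-(h+e_{pp}(x))p\bigr),\qquad\hat\xi=\xi/|\xi| .$$

**Step 1: a symbol inequality.** Let $|\xi|=1$. Then $(y,p)\in\ker a_0(\xi)$ exactly when $(\mathrm iy,p)\in K_\xi\otimes\mathbb C$. On this kernel, the Hermitian form of $\omega\cdot\partial_\xi a_0$ equals $2\operatorname{Re}(\omega_\mu\bar p^\mu\cdot \mathrm iy)$. It is positive definite for the $\omega$ supplied by (F).

Taking a Schur complement shows that $a_0(\xi+t\omega)$ is invertible for small $t\neq0$. This proves (A).

For large $C$ we have $\omega\cdot\partial_\xi a_0+Ca_0^2>0$ at $\xi$. This inequality is open in $\xi$ and convex in $\omega$. A partition of unity gives a smooth $\omega(\xi)$ for which it holds on the whole unit sphere.

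Let $\tilde x:\mathbb T\to\mathbb R^m$ be smooth and equal to $x$ for $|x|\le3$. Put $G(x,\xi)=\tilde x\cdot\omega(\hat\xi)$. We use the convention $\{a,b\}=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b$.

Where $\chi=0$, we have $\{a_0,G\}=\omega\cdot\partial_\xi a_0$. Hence $\{a_0,G\}$ is everywhere positive definite on the kernel of $a_0^2+\chi^4$. Also $\mathsf a^*\mathsf a=a_e^2+(\chi^2+\nu)^2$. By compactness and homogeneity, there are $c_0,C_0,\delta_0>0$ such that
$$\{a_e,G\}+C_0|\xi|^{-1}\mathsf a^*\mathsf a\ \ge\ 2c_0|\xi|^{-1}\qquad(|e|_1\le\delta_0,\ 0\le\nu\le1).\tag{5}$$

**Step 2: an estimate with arbitrary lower-order terms.** Let $A$ act diagonally on any finite number of copies of $\mathbb C^d$. Let $B$ be any matrix pseudodifferential operator of order $-1$. We claim that
$$\|u\|_0\le C\bigl(\|(A+B)u\|_1+\|u\|_{-1}\bigr)\tag{6}$$
for smooth $u$, uniformly for $|e|_{k_0}\le\delta_0$ and $0\le\nu\le1$.

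The operator $B$ need not be small. The proof uses a fixed finite number of operations of the calculus in fixed Sobolev spaces. So $k_0$ depends only on $m$, and $C$ depends on $B$ only through its matrix size and finitely many symbol seminorms, whose orders depend only on $m$.

For $\kappa\ge1$, let $g$ be a scalar elliptic operator with principal symbol $|\xi|^{1/2}\exp(-\kappa G)$. Put $v=gu$ and $f=(A+B)u$. In the rest of this step, constants written $C$ are independent of $\kappa$.

We have $gA=(A+A_1)g+A_2$, where $A_2$ has order $-3/2$ and $A_1$ has order $-1$ and principal symbol $\mathrm i\{\mathsf a,\frac12\log|\xi|-\kappa G\}$. The principal symbol of $(A_1-A_1^*)/2\mathrm i$ is therefore
$$-\kappa\{a_e,G\}+\tfrac12\{a_e,\log|\xi|\}.$$
Using (4), we get
$$-\operatorname{Im}(gAu,v)\ge\kappa\operatorname{Re}(\operatorname{Op}\{a_e,G\}v,v)-C\|v\|_{-1/2}^2-C_\kappa\|u\|_{-1/2}^2 .$$
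By (5) and Gårding's inequality,
$$\operatorname{Re}(\operatorname{Op}\{a_e,G\}v,v)+C_0\|Av\|_{-1/2}^2\ge c_0\|v\|_{-1/2}^2-C\|v\|_{-1}^2 .$$
Since $g$ is scalar, $[g,A]$ and $[g,B]$ have orders $-1/2$ and $-3/2$. Hence
$$\|Av\|_{-1/2}\le C_\kappa(\|f\|_0+\|u\|_{-1}),$$
$$\|gAu\|_{1/2}\le C\|v\|_{-1/2}+C_\kappa(\|f\|_1+\|u\|_{-1}).$$
These four inequalities give
$$(c_0\kappa-C)\|v\|_{-1/2}^2\le C_\kappa\bigl(\|f\|_1^2+\|u\|_{-1/2}^2\bigr).$$
Fix $\kappa$ large. Ellipticity of $g$ gives $\|u\|_0\le C_\kappa(\|v\|_{-1/2}+\|u\|_{-1})$. Since $\|u\|^2_{-1/2}\le\|u\|_0\|u\|_{-1}$, estimate (6) follows.

**Step 3: removing the compact term.** There is $\delta_1\in(0,\delta_0]$ such that
$$\|u\|_0\le C\|Au\|_1\qquad(|e|_{k_0}\le\delta_1,\ 0\le\nu\le1).\tag{7}$$

Otherwise there are $e_j\to0$ in $C^{k_0}$, $\nu_j\to\nu$, and $u_j$ with $\|u_j\|_0=1$ and $\|A_{e_j,\nu_j}u_j\|_1\to0$. A subsequence converges to some $u$, weakly in $L^2$ and strongly in $H^{-1}$. Then $A_{0,\nu}u=0$, and $u\ne0$ by (6).

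By (4), $Wu=0$ and $\nu u=0$. So $z=\Theta u$ is supported in $\{|x|\le2\}$ and satisfies $L_0z=0$. Regard $z$ as a compactly supported function on $\mathbb R^m$. Then $M(\mathrm i\xi)\hat z(\xi)=0$. The polynomial $\det M$ is nonzero by (A), so $z=0$. This is a contradiction.

**Step 4: all derivatives, on one neighbourhood.** For $s\ge1$, put $U=(\partial^\alpha u)_{|\alpha|=s}$. Leibniz' rule gives
$$\partial^\alpha Au=A\partial^\alpha u+\sum_{0<\beta\le\alpha}\binom\alpha\beta A^{(\beta)}\partial^{\alpha-\beta}u,$$
where $A^{(\beta)}$ is $-\Theta(\partial^\beta e)\Theta$ plus a fixed operator of order zero.

In the terms with $|\beta|=1$, insert $1=\Lambda^{-2}-\sum_\mu\Lambda^{-2}\partial_\mu\partial_\mu$ after $A^{(\beta)}$. These terms become $B_sU$, plus an error of $H^1$ norm at most $C_s\|u\|_{s-1}$. The operator $B_s$ has order $-1$ and involves only first derivatives of $e$. If $k_0$ was chosen large enough, independently of $s$, the seminorms of $B_s$ needed in Step 2 are bounded in terms of $s$ and $|e|_{k_0}$.

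The terms with $|\beta|\ge2$ have $H^1$ norm at most
$$C_s\sum_{j=2}^{s+1}(1+|e|_j)\|u\|_{s+1-j}\le C_s\bigl(\|u\|_{s-1}+|e|_{s+1}\|u\|_0\bigr),$$
by interpolation and the bound on $|e|_2$. Applying (6) to $U$ and $B_s$ gives
$$\|u\|_s\le C_s\bigl(\|Au\|_{s+1}+\|u\|_{s-1}+|e|_{s+1}\|u\|_0\bigr).$$
By (7) and induction,
$$\|u\|_s\le C_s\bigl(\|Au\|_{s+1}+|e|_{s+1}\|Au\|_1\bigr)\tag{8}$$
for all $s\ge0$, all $|e|_{k_0}\le\delta_1$ and all $0\le\nu\le1$.

**Step 5: inversion.** For $\nu>0$, the operator $A$ is invertible on $L^2$ by (4) and the Lax–Milgram lemma. It is also elliptic, so it is invertible on $C^\infty$. Letting $\nu\to0$ and using (8) shows that $A_{e,0}$ is bijective on $C^\infty(\mathbb T,\mathbb C^d)$.

The family of inverses is tame by (8) and Sobolev embedding. It is continuous by (8) and the resolvent identity. By (H1), it is smooth tame.

Let $\mathcal S$ be a Seeley extension operator from $\mathbb B$ to $\mathbb T$, acting entrywise. Define
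$$R(e)f=\operatorname{Re}\bigl(\Theta A_{\mathcal Se,0}^{-1}\Theta\,\mathcal Sf\bigr)\big|_{\mathbb B}.$$
The function in parentheses solves $(L_{\mathcal Se}-\mathrm i\chi\Theta^{-2}\chi)z=\mathcal Sf$. Since $\chi=0$ on $\mathbb B$ and $L_e$ is real, $L_eR(e)f=f$. ∎

## 4. Sufficiency of (F)

Assume (F), and choose coordinates with $K_{dx^m}=0$. Let $z_*(x;c)$ be any smooth germ satisfying
$$z_*(0;c)=c,\qquad \partial_\mu y_*(0;c)=H_{p^\mu}(0,c).\tag{9}$$
We correct it to a complete family.

For $X\in\mathbb B$ and $Z=(Y,P)$, substitute
$$x=\varepsilon X,\qquad y=y_*(x;c)+\varepsilon Y(X),\qquad p=p_*(x;c)+P(X).$$
For $\varepsilon\ne0$, equation (1) becomes
$$\mathcal F(\varepsilon,c,Z):=\mathcal DZ-\nabla_ZH^{\varepsilon,c}(X,Z)=0,$$
where
$$H^{\varepsilon,c}=H(\varepsilon X,\,y_*+\varepsilon Y,\,p_*+P)-P^\mu\cdot\partial_\mu y_*+\varepsilon Y\cdot\partial_\mu p_*^\mu .$$
Starred quantities and their $x$-derivatives are evaluated at $(\varepsilon X;c)$.

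The map $\mathcal F$ is smooth tame near $(0,0,0)$ and vanishes there by (9). Its $Z$-derivative is $L_e$, with $e=\nabla_Z^2H^{\varepsilon,c}-S_0$. This $e$ is symmetric and vanishes when $(\varepsilon,c,Z)=(0,0,0)$.

Fix $k\ge1$. Let $\Gamma Z$ be the finite list of $X'$-derivatives of $Y$ and $P^m$ at $0$, of orders $0,\dots,k$.

Every value of $\Gamma$ is attained by a polynomial solution of $L_0Z=0$. Indeed, the Cauchy problem of Section 2 gives an analytic solution with that value. Split its Taylor series into pieces in which $Y$ is homogeneous of degree $j+1$ and $P$ of degree $j$, for $j\ge-1$. Each piece is a solution, and only finitely many affect $\Gamma$. So there is a linear map $\Xi$ with $L_0\Xi=0$ and $\Gamma\Xi=I$.

Put $\Xi_e=(I-R(e)L_e)\Xi$. Then $L_e\Xi_e=0$, and the matrix $\Gamma\Xi_e$ is invertible for $e$ near $0$. The maps
$$(f,b)\longmapsto R(e)f+\Xi_e(\Gamma\Xi_e)^{-1}\bigl(b-\Gamma R(e)f\bigr)$$
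form a smooth tame family of right inverses of $(L_e,\Gamma)$. The derivative of
$$\mathcal P(\varepsilon,c,Z)=(\varepsilon,c,\mathcal F(\varepsilon,c,Z),\Gamma Z)$$
is block triangular, so it too has a smooth tame family of right inverses near $(0,0,0)$.

By (H2), there is a smooth family $Z_{\varepsilon,c}$ with
$$Z_{0,0}=0,\qquad \mathcal F(\varepsilon,c,Z_{\varepsilon,c})=0,\qquad \Gamma Z_{\varepsilon,c}=0 .$$
Fix a small $\varepsilon>0$ and undo the substitution. We obtain solutions $z(x;c)$, jointly smooth in $(x,c)$, whose Cauchy data agree with those of $z_*$ to order $k$ at $x'=0$. In particular,
$$y(0;c)=c_y,\qquad p^m(0;c)=c_p^m,\qquad H_{p^i}(0,z(0;c))=\partial_iy(0;c)=H_{p^i}(0,c).$$
Both $z(0;c)$ and $c$ are near $0$, so (3) gives $z(0;c)=c$. Thus $z(x;c)$ is a complete family.

**Proof of Theorem 3(b), and of (a)⇒(b) in Theorem 1.** Take
$$y_*=\eta(x';c)+x^mH_{p^m}(0,c),\qquad p_*^m=\zeta(x';c),\qquad p_*^i=c_p^i .$$
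This satisfies (9). Pairs $(\eta,\zeta)$ satisfying (2) always exist, for example affine ones in $x'$. ∎

**Proof of (a)⇒(c).** Given a solution $z^\circ$ with $z^\circ(0)=0$, take
$$y_*=y^\circ(x)+c_y+x^\mu\bigl(H_{p^\mu}(0,c)-H_{p^\mu}(0,0)\bigr),\qquad p_*=p^\circ(x)+c_p .$$
Then (9) holds, and $\mathcal P(\varepsilon,0,0)=(\varepsilon,0,0,0)$ for all small $\varepsilon$. Fix a small $\varepsilon>0$ and apply (H2) at $(\varepsilon,0,0)$. The resulting complete family has $Z_{\varepsilon,0}=0$, so $z(\cdot\,;0)=z^\circ$. ∎

The implication (b)⇒(d) is immediate. It remains to show that (c) and (d) both fail when (F) fails.

## 5. Necessity of (F)

Assume that (F) fails. Then $m\ge2$, because $K_\xi=0$ when $m=1$. We construct compactly supported, nearly exact solutions of slightly perturbed equations.

**Proposition 6.** *There are a nonzero vector $b=(0,b_p)\in\mathbb R^d$ and a compact set $\mathcal K\subset\mathbb R^m$ with the following property. For every neighbourhood $\mathcal N$ of $0$ in $C^\infty(\mathbb R^m,\operatorname{Sym}_d)$ and all large $n$, there are $T_n\in\mathcal N$ and an $\mathbb R^d$-valued measure $u_n$, both supported in $\mathcal K$, such that:*

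(i) *$L_{T_n}u_n$ is a measure whose total variation is $O(n^{-j})$ for every $j$;*

(ii) *on some ball of radius $n^{-3}$, the measure $u_n$ is a smooth function with $b\cdot u_n\ge1$.*

The proof occupies Sections 5.1–5.5.

### 5.1. Notation and a matrix identity

Put $\tau=(\log n)^2$. A sequence of smooth functions on a fixed compact domain is $O^*(r_n)$ if, for every $k$, its $C^k$ norm is at most $C_k\tau^{C_k}r_n$. We use three immediate facts.

* An $O^*(1/n)$ sequence tends to zero in $C^\infty$.
* The reciprocal of an $O^*(1)$ sequence bounded away from zero is $O^*(1)$.
* If $E=\exp(-\tau\varphi)$ with $\varphi$ fixed, then derivatives of $E\,O^*(1)$ are again $E\,O^*(1)$.

**Lemma 7.** *Let $X_1,X_2=O^*(1)$ and $Z_1,Z_2=O^*(1/n)$ be real vector functions. Suppose that $|X_1\wedge X_2|$ is bounded away from zero and that $X_1\cdot Z_2=X_2\cdot Z_1$. Then there is a real symmetric $T=O^*(1/n)$ with $TX_1=Z_1$ and $TX_2=Z_2$.*

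*Proof.* Form the two-column matrices $X$ and $Z$, and put $X^+=(X^{\mathsf T}X)^{-1}X^{\mathsf T}$. The matrix $X^{\mathsf T}Z$ is symmetric, so
$$T=ZX^++(ZX^+)^{\mathsf T}-(X^+)^{\mathsf T}(X^{\mathsf T}Z)X^+$$
has the required properties. ∎

### 5.2. The geometry of a failure of (F)

Rotate coordinates so that (F) fails at $\xi=dx^m$, and put $K=K_{dx^m}$. Define the quadratic map
$$J(y,p)=(p^i\cdot y)_{i<m}\in\mathbb R^{m-1}.$$

By a *stationary configuration* we mean the following data:

* a compact smooth domain $\Omega\subset\mathbb R^{m-1}$;
* a smooth function $\varphi\ge0$ on $\Omega$ that is positive on $\partial\Omega$ and vanishes at an interior point $x_0'$;
* smooth nowhere-zero maps $V:\Omega\to\mathbb R^N$ and $P:\Omega\to\Pi$ satisfying
$$\operatorname{div}J(V,P)=0,\qquad J(V,P)\cdot\nabla\varphi=0.\tag{10}$$

We obtain configurations in two ways.

*From a constant.* A constant pair with $V\neq0$, $P\ne0$ and $J(V,P)=0$ gives a configuration on the unit ball, with $\varphi=|x'|^2$.

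*From a loop.* Suppose $J(V(t),P(t))$ is the unit tangent $\mathbf t(t)$ of an embedded closed curve, with $V$ and $P$ smooth and periodic. Let $\Omega$ be a thin tube around the curve. Let $\varphi$ be the squared distance to the curve, and let $t(x')$ be the parameter of the nearest point. Extend $V$ and $P$ by composing with $t(x')$. The level sets of $t(x')$ are normal discs, so $\nabla t$ is parallel to $\mathbf t$. Hence $\operatorname{div}J=\mathbf t'\cdot\nabla t=0$. Also $\nabla\varphi\perp\mathbf t$, so (10) holds.

**Lemma 8.** *At least one of the following holds.*

1. *There are independent $k_1,k_2\in K$ with $J(k_1)+J(k_2)=0$.*
2. *There is a stationary configuration with $(V,P)\in K$ everywhere.*
3. *There is a stationary configuration with $hP=0$ everywhere.*
4. *$N=1$ and $h$ is singular.*

*Proof.* Suppose first that $K$ contains $(0,p_0)\ne0$, so that $hp_0=0$. If $N=1$, alternative 4 holds. If $N\ge2$, consider the linear map $V\mapsto J(V,p_0)$. If it has a nonzero kernel, use a constant pair. Otherwise its image contains a circle, and we take $V(t)$ to be the preimage of the circle's unit tangent. In both cases alternative 3 holds with $P=p_0$.

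Now suppose $K$ has no such element. Then every nonzero $(y,p)\in K$ has $y\ne0$ and $p\ne0$.

The span of the components of $J|_K$ misses the open cone of positive definite forms on $K$. By separation, it is annihilated by a nonzero positive semidefinite tensor. So there are independent $k_1,\dots,k_r\in K$, with $r\ge1$, such that
$$J(k_1)+\dots+J(k_r)=0 .$$
Choose $r$ minimal. If $r=1$, a constant pair gives alternative 2. If $r=2$, alternative 1 holds.

Let $r\ge3$. Define a linear map $\mathcal J:\operatorname{Sym}_r\to\mathbb R^{m-1}$ by $\mathcal J(vv^{\mathsf T})=J(\sum v_\alpha k_\alpha)$. Then
$$\ker\mathcal J=\mathbb RI.\tag{11}$$
Indeed, $\mathcal J(I)=0$. If $\mathcal J(C)=0$, then $C-\lambda_{\min}(C)I$ is a positive semidefinite element of the kernel with rank less than $r$. It vanishes by minimality.

Let $l=\lfloor r/2\rfloor$ and put
$$v(t)=(\cos t,\sin t,\dots,\cos lt,\sin lt),$$
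with an extra entry $1/\sqrt2$ if $r$ is odd. The mean of $vv^{\mathsf T}$ is $I/2$. So the curve $t\mapsto\mathcal J\bigl(\int_0^tvv^{\mathsf T}\bigr)$ is $2\pi$-periodic. It is regular by (11).

The curve is also embedded. If its values at $t_1$ and $t_2$ agree, then by (11) all off-diagonal entries of $\int_{t_1}^{t_2}vv^{\mathsf T}$ vanish. But $\cos t$ and $\sin t$ are linear combinations of off-diagonal entries of $vv^{\mathsf T}$. For $r=3$, use $v_1v_3$ and $v_2v_3$. For $r\ge4$, use $v_1v_3+v_2v_4$ and $v_1v_4-v_2v_3$. It follows that $t_1\equiv t_2\pmod{2\pi}$.

Divide $\sum v_\alpha(t)k_\alpha$ by the square root of the speed of the curve. The loop construction then gives alternative 2. ∎

### 5.3. Proposition 6 in alternative 1

Put $(V,P)=k_1+\mathrm ik_2$. Then $\bar P^i\cdot V$ is purely imaginary for each $i$. The vectors $\operatorname{Re}P$ and $\operatorname{Im}P$ are independent, because $(y,p)\mapsto p$ is injective on $K$.

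On $\mathbb B$, set $\psi=\exp(\mathrm inx^m-\tau|x|^2)$ and define $z=(y,p)$ by
$$y=\psi V,\qquad p^i=(\partial_m\psi)P^i,\qquad p^m=-(\partial_i\psi)P^i .$$
Then $\partial_\mu p^\mu=0$. Since $hP=dx^m\otimes V$, we have
$$X:=\frac{z}{\mathrm in\psi}=(0,P)+O^*(1/n),\qquad Z:=\frac{L_0z}{\mathrm in\psi}=O^*(1/n).$$
Moreover,
$$\bar z\cdot\mathcal Dz=(\bar P^i\cdot V)\bigl(\overline{\partial_m\psi}\,\partial_i\psi-\overline{\partial_i\psi}\,\partial_m\psi\bigr)$$
is real, and so is $\bar z\cdot S_0z$. Hence $\bar X\cdot Z$ is real.

Apply Lemma 7 to the real and imaginary parts of $X$ and $Z$. It gives a real symmetric $T=O^*(1/n)$ with $L_Tz=0$.

Choose cutoffs $\theta,\tilde\theta$ supported in the interior of $\mathbb B$, with $\theta=1$ near $0$ and $\tilde\theta=1$ near $\operatorname{supp}\theta$. Put $u_n=\theta\operatorname{Im}z$ and $T_n=\tilde\theta T$. Then
$$L_{T_n}u_n=[\mathcal D,\theta]\operatorname{Im}z=O\bigl(n\exp(-c\tau)\bigr)$$
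for some $c>0$. This proves (i).

On $|x|\le n^{-3}$, we have $u_n/n\to(0,\operatorname{Re}P)$ uniformly. This proves (ii) with $b=(0,\operatorname{Re}P)$.

### 5.4. Proposition 6 in alternatives 2 and 3

**A preliminary perturbation.** For small $\epsilon>0$, set
$$\tilde h(x')=h+\epsilon\bigl(I-PP^{\mathsf T}/|P|^2\bigr).$$
In alternative 3, also add $\epsilon(\hat VP^{\mathsf T}+P\hat V^{\mathsf T})/|P|^2$, where $\hat V=dx^m\otimes V$, and then replace $V$ by $\epsilon V$. This extra term vanishes as a bilinear form on $\Pi$.

In both alternatives (10) still holds, and
$$\tilde hP=dx^m\otimes V,\qquad \ker(\tilde h|_\Pi)=\mathbb RP.\tag{12}$$
The second identity holds whenever $-\epsilon$ is not an eigenvalue of $h|_\Pi$.

Put $\tilde S=\operatorname{diag}(0,\tilde h)$. Then $\tilde S-S_0=O(\epsilon)$ in $C^\infty(\Omega)$. We fix $\epsilon$ small, depending on $\mathcal N$, and let $n\to\infty$.

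**Localization in $s=x^m$.** Let $\ell_n$ be the $n$th Legendre polynomial, and define
$$f=\ell_n\mathbf 1_{[-1,1]},\qquad \gamma=\frac{1-s^2}{n(n+1)},\qquad g=\gamma f' .$$
Here $f'$ is the distributional derivative. It is a measure whose atoms at $\pm1$ are annihilated by $\gamma$. Legendre's equation therefore gives $g'=-f$ on all of $\mathbb R$.

On $[-1,1]$ we have $|\ell_n|\le1$, and Markov's inequality gives $|\ell_n'|\le n^2$ and $|\ell_n''|\le n^4$. Also $\ell_n'(1)=n(n+1)/2$. So $f'$ has total variation $O(n^2)$, and
$$2n^{-2}f'\to1\quad\text{uniformly on }[1-3n^{-3},\,1-n^{-3}].\tag{13}$$

**The amplitudes.** Put $E=\exp(-\tau\varphi)$, $U=EV$ and $Q=EP$. By (10), $\partial_i(Q^i\cdot U)=0$. Write $d'U=(\partial_1U,\dots,\partial_{m-1}U,0)$.

There are $q(x')\in(\mathbb R^N)^m$ and $w(x')\in\mathbb R^N$, both $E\,O^*(1)$, such that
$$q^m=-\partial_iQ^i,\qquad \tilde hq=d'U-dx^m\otimes w.\tag{14}$$
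To find them, write $q=q_0+q_1$, with $q_0=-dx^m\otimes\partial_iQ^i$ and $q_1\in\Pi$. By (12), the $\Pi$-component of the second equation in (14) is solvable for $q_1$ exactly when $d'U-\tilde hq_0$ is orthogonal to $Q$. This holds because
$$Q\cdot(d'U-\tilde hq_0)=Q^i\cdot\partial_iU+U\cdot\partial_iQ^i=0 .$$
Take $q_1\perp P$. The inverse used here is smooth in $x'$ and independent of $n$, which gives the stated bounds. The remaining component of (14) defines $w$.

Define $\rho=E\,O^*(1)$ by
$$\rho^m=\partial_iq^i,\qquad \rho^i=(q^i\cdot w)\,U/|U|^2.\tag{15}$$

**An exact solution.** On $\Omega\times[-2,2]$, define $z=(y,p)$ by
$$y=Uf+wg,\qquad p=Qf'+qf+\rho g .$$
From $Q^m=0$, (12), (14) and (15), we obtain
$$\partial_\mu p^\mu=(\partial_i\rho^i)\,g,\qquad (\partial_1y,\dots,\partial_my)-\tilde hp=(d'w-\tilde h\rho)\,g .$$
Thus $z=X_1f+X_2f'$ and $(\mathcal D-\tilde S)z=Z_2f'$, where
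$$X_1=(U,q),\qquad X_2=(0,Q)+\gamma(w,\rho),\qquad Z_2=\gamma\,(-\partial_i\rho^i,\ d'w-\tilde h\rho).$$
By (14) and (15),
$$\begin{aligned}X_1\cdot Z_2&=\gamma\bigl(-U\cdot\partial_i\rho^i+q^i\cdot\partial_iw-\rho^i\cdot\partial_iU+\rho^m\cdot w\bigr)\\&=\gamma\,\partial_i(q^i\cdot w-\rho^i\cdot U)=0 .\end{aligned}$$
Furthermore, $Z_2/E=O^*(n^{-2})$ and $|X_1\wedge X_2|/E^2\ge|V||P|-o(1)$.

Apply Lemma 7 to $X_1/E$, $X_2/E$, $0$ and $Z_2/E$. It gives a symmetric $T'=O^*(1/n)$ with $T'X_1=0$ and $T'X_2=Z_2$. For $T=\tilde S-S_0+T'$, we then have $L_Tz=0$ in distributions.

**Cutting off.** Choose $\theta(x')$ supported in the interior of $\Omega$ and equal to $1$ near $\{\varphi=0\}$. Choose $\tilde\theta$ supported in the interior of $\Omega\times[-2,2]$ and equal to $1$ near $\operatorname{supp}\theta\times[-1,1]$. Both are independent of $\epsilon$ and $n$.

Put $u_n=\theta z$ and $T_n=\tilde\theta T$. Then $T_n\in\mathcal N$ if $\epsilon$ is small and $n$ is large. The measure $L_{T_n}u_n=[\mathcal D,\theta]z$ has total variation $O(n^3\exp(-c\tau))$ for some $c>0$. This proves (i).

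By (13), $2n^{-2}u_n\to(0,P(x_0'))$ uniformly on the ball of radius $n^{-3}$ about $(x_0',1-2n^{-3})$. This proves (ii) with $b=(0,P(x_0'))$, which is independent of $\mathcal N$.

### 5.5. Proposition 6 in alternative 4

After an orthogonal change of coordinates, $h=\operatorname{diag}(0,h_2,\dots,h_m)$. Let $\Omega$ be the unit ball, $\varphi=|x'|^2$ and $E=\exp(-\tau\varphi)$. With $f,g,\gamma$ as above, set
$$y=h_m(\partial_1E)g,\qquad p^1=Ef',\qquad p^m=-(\partial_1E)f,$$
and let the other momenta vanish. Then
$$\partial_\mu p^\mu=0,\qquad \partial_my=h_mp^m,\qquad \partial_iy=t_ip^1,$$
where $t_i=\gamma h_m(\partial_i\partial_1E)/E=O^*(n^{-2})$.

Let $T$ have entries $T_{1i}=T_{i1}=t_i$ in its $pp$-block, and zeros elsewhere. Then $L_Tz=0$. Cut off as in Section 5.4, and let $b$ be the unit vector in the $p^1$ direction. This completes the proof of Proposition 6. ∎

### 5.6. The counterexamples

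Let $D_\lambda=\operatorname{diag}(\lambda I_N,I_{Nm})$. The substitution
$$x\mapsto x_*+\lambda x,\qquad z\mapsto D_\lambda z,\qquad T\mapsto D_\lambda^{-1}TD_\lambda^{-1}$$
multiplies $L_Tz$ by $D_\lambda^{-1}$ and preserves $b\cdot z$. So Proposition 6 can be transplanted into any open ball, with the same $b$ and with radius $\lambda n^{-3}$ in (ii).

Fix $\delta>0$. Choose open balls $O_1,O_2,\dots$ converging to $0$, whose closures are disjoint and do not contain $0$. In $O_j$, apply Proposition 6 with $\mathcal N$ so small that the transplanted matrices satisfy $|T_n|_j\le\delta2^{-j}$.

Let $\epsilon_n$ be the total variation of $L_{T_n}u_n$, plus $2^{-n}$. Let $\beta_n$ be $\epsilon_n^{1/2}$ times a fixed nonnegative bump function, rescaled to the ball in (ii). Since $\epsilon_n$ decreases faster than every power of $n$,
$$\beta_n\to0\ \text{ in }C^\infty,\qquad \epsilon_n\Big/\!\int\beta_n\to0 .$$
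Choosing $n$ large, we obtain $T^{(j)}$, $u^{(j)}$ and $\beta^{(j)}\not\equiv0$, supported in $O_j$, such that:

* $|T^{(j)}|_j\le\delta2^{-j}$ and $|\beta^{(j)}|_j\le\delta2^{-j}$;
* $\beta^{(j)}\ge0$, and $b\cdot u^{(j)}\ge1$ on the support of $\beta^{(j)}$;
* $L_{T^{(j)}}u^{(j)}$ has total variation at most $j^{-1}\int\beta^{(j)}$.

The sums $T=\sum T^{(j)}$ and $\beta=\sum\beta^{(j)}$ are smooth, bounded by $\delta$, and flat at $0$.

**Claim.** *If $z$ is $C^1$, $\phi$ is a continuous real function, and $L_Tz=\beta\phi\,b$ near $0$, then $\phi(0)=0$.*

For large $j$, pair the equation with $u^{(j)}$. Formal self-adjointness gives
$$\Bigl|\int\beta^{(j)}\phi\;b\cdot u^{(j)}\Bigr|=\bigl|\langle L_{T^{(j)}}u^{(j)},z\rangle\bigr|\le\frac1j\,\sup_{O_j}|z|\int\beta^{(j)} .$$
If $\phi(0)\ne0$, the left side is at least $\frac12|\phi(0)|\int\beta^{(j)}$ for large $j$. This is impossible as $j\to\infty$, which proves the claim.

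Now consider
$$H_1=\tfrac12z\cdot(S_0+T)z+\beta\,b\cdot z,\qquad H_2=\tfrac12z\cdot(S_0+T)z+\tfrac12\beta\,(b\cdot z)^2 .$$
Both have Hessian $h$ and are of the form stated in Theorem 1.

For $H_1$, equation (1) is $L_Tz=\beta b$. By the claim with $\phi=1$, it has no $C^1$ solution near $0$. So (d) fails, and hence (b) fails.

For $H_2$, the claim with $\phi=b\cdot z$ shows that every solution near $0$ satisfies $b\cdot z(0)=0$. There is therefore no complete family. But $z=0$ is a solution, so (c) fails.

This completes the proof of Theorem 1. ∎

## 6. Proof of Corollary 4

If $m=1$, every $K_\xi$ is zero. If $N=1$ and $h$ is invertible, then $\sigma$ is a nondegenerate quadratic form, so $d\sigma(\xi)\ne0$ for $\xi\ne0$. In both cases (F) holds, and hence so does (A).

If $m,N\ge2$, take $h^{-1}=g_1\otimes g_2$, with $g_1$ and $g_2$ nondegenerate and indefinite. Then $\sigma(\xi)=g_1(\xi,\xi)g_2$. At a null covector, $\sigma$ vanishes and each of its derivatives is a multiple of $g_2$. So (F) fails, and Theorem 1 gives the smooth statement.

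For the analytic statement, write $a=h^{-1}$ in $m\times m$ blocks $a_{AB}=a_{BA}^{\mathsf T}$, so that $\sigma_{AB}(\xi)=\xi\cdot a_{AB}\xi$. By Theorem 2, we must decide for which $m,N\ge2$ an invertible $a$ can have $\det\sigma\equiv0$.

*Case $N\ge3$.* Choose skew matrices $C_1,C_2$ whose kernels intersect trivially. Put $a_{AB}=\delta_{AB}I$ for $A,B<N$. Put $a_{1N}=C_1$, $a_{2N}=C_2$, and $a_{AN}=0$ for $A\ge3$. The Schur complement $-C_1^{\mathsf T}C_1-C_2^{\mathsf T}C_2$ is negative definite, so $a$ is invertible. The last column of $\sigma$ vanishes.

*Case $N=2$, $m$ even.* Take $a_{11}=a_{22}=0$, with $a_{12}$ skew and invertible. Then $a$ is invertible and $\sigma=0$.

*Case $N=2$, $m$ odd.* Suppose $\det\sigma\equiv0$. Unique factorization gives $\sigma=\varrho\,ll^{\mathsf T}$, where one of the following holds:

* $l\neq0$ is a constant vector and $\varrho$ is a quadratic form;
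* $l$ is linear in $\xi$ and $\varrho$ is constant.

The symmetric tensors with zero symbol are $C\otimes\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ with $C$ skew. Since $m$ is odd, $Cv=0$ for some $v\ne0$.

In the first case, $a$ is such a tensor plus $\varrho\otimes ll^{\mathsf T}$, so it annihilates $v\otimes l^\perp$. In the second case, $a$ is such a tensor plus a matrix of rank at most one, so $\operatorname{rank}a\le2m-1$. In both cases $a$ is singular. Hence every invertible $h$ satisfies (A). ∎
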